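\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\LA}{\mathbf{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Pt}{\mathbf{1}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Alg}{\mathsf{Alg}_{\LA}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\Comp}{\operatorname{\mathsf{Comp}}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\assign}{\coloneqq}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\FinRng}{FinRng}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
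\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Duality for finitely valued algebras: a short proof]{Duality for finitely valued algebras:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini and P\v{r}enosil state a Stone-like duality for algebras of finite-range functions into a possibly infinite algebra $\LA$, assuming congruence distributivity relative to some prevariety containing $\LA$. We derive this duality from a single lemma: on any finite set of functions, a homomorphism into $\LA$ agrees with evaluation at a point. The original statement needs a correction, since it fails for the four-element Boolean algebra with all elements named by constants. We show that under its hypotheses the conclusion holds exactly when the subalgebras of $\LA$ are finitely subdirectly irreducible, and our proof covers all of these cases. If the prevariety is the one generated by $\LA$, no correction is needed, and the hypotheses are then necessary as well as sufficient.
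\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stone duality~\cite{Stone} recovers a compact zero-dimensional Hausdorff space from its Boolean algebra of continuous two-valued functions, because the homomorphisms from this algebra to the two-element Boolean algebra are just the evaluations at points. Hu~\cite{Hu}, Keimel and Werner~\cite{KW}, and Davey and Werner~\cite{DW} obtained dualities in which the two-element algebra gives way to other finite algebras, and this line of work grew into the theory of natural dualities~\cite{CD}. Dualities of the same flavor with an infinite discrete algebra of values were found for MV-algebras by Cignoli, Dubuc and Mundici~\cite{CDM} and by Cignoli and Marra~\cite{CM}.

Abbadini and P\v{r}enosil~\cite{AP} placed these MV-algebraic results in a universal algebraic setting. Their main result, the CD Duality Theorem~\cite[Thm.~5.18]{AP}, concerns an algebra $\LA$ and a prevariety $\K$ containing $\LA$ such that
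\begin{enumerate}[label=(H\arabic*), ref=H\arabic*]
\item\label{H1} $\LA$ is nontrivial, has no empty subalgebra, and has only trivial partial endomorphisms;
\item\label{H2} every finitely valued $\LA$-algebra is $\K$-relatively congruence distributive.
\end{enumerate}
It asserts that two functors, $\Spec$ and $\Comp$, then form a dual equivalence between finitely valued $\LA$-algebras and compact separated $\LA$-spaces. (All terms are defined below.) Our purpose is to give a short proof of this duality.

We must first point out that \emph{the theorem is false as stated in~\cite{AP}}: see Example~\ref{ex: counterexample}. What is missing is the condition
\begin{enumerate}[label=(H\arabic*), ref=H\arabic*, start=3]
\item\label{H3} every subalgebra of $\LA$ is $\K$-relatively finitely subdirectly irreducible.
\end{enumerate}
We prove the duality from \eqref{H1}--\eqref{H3} in Theorem~\ref{thm: cd}. This is the full strength of what is true, in two senses. First, given \eqref{H1} and \eqref{H2}, the duality holds if and only if \eqref{H3} does (Theorem~\ref{thm: scope}). Second, for $\K = \ISP(\LA)$ condition \eqref{H3} is automatic, so that we obtain the original statement unchanged, and this case already includes every algebra $\LA$ for which the duality holds (Theorem~\ref{thm: characterization}). The motivating examples of~\cite{AP} are unaffected (Example~\ref{ex: mv}).

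The only earlier argument known to us is that of~\cite{AP}. It obtains a dual adjunction from the theory of Porst and Tholen~\cite{PT} and restricts it in stages, by way of completely $\LA$-regular spaces and canonically finitely valued algebras. To identify homomorphisms with points, it passes from finite covers to ultrafilters and then to compact spaces, through three versions of a J\'onsson property. Stone--\v{C}ech compactifications and separated quotients serve to move between representations.

We need none of these steps, because we apply distributivity to a finitely generated subalgebra instead of the whole algebra. Such a subalgebra has only finitely many distinct projections, and distributivity picks out one of them (Lemma~\ref{lem: local}). The lemma then gives both halves of the duality. Applied to one function at a time, it shows that the spectrum is compact. Applied to finite sets of functions on a compact space, it is a finite intersection property, which produces the required point. The whole proof consists of Fact~\ref{fact: formal}, Lemma~\ref{lem: local} and Theorem~\ref{thm: cd}, and the deepest result it quotes is Tychonoff's theorem.

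The ingredients are not new. The definitions and the duality itself are due to Abbadini and P\v{r}enosil. They also observe that finitely generated finitely valued algebras embed into finite powers~\cite[Fact~4.11]{AP}, and they use Tychonoff's theorem as we do~\cite[Thm.~4.16]{AP}. The use of distributivity is the finite case of J\'onsson's Lemma~\cite{Jonsson}, as in~\cite[Lemma~5.13]{AP}. Lifting a finite statement by compactness is a standard method in natural duality theory~\cite{CD}, and a related compactness argument for meet-prime congruences, due to Vaggione, is recalled in~\cite[\S 2.1]{Campercholi}. For finite $\LA$, an irreducibility hypothesis like \eqref{H3} appears in the NU Strong Duality Corollary of Clark and Davey~\cite[Cor.~3.3.9]{CD}. What we add is the short route through Lemma~\ref{lem: local}, the counterexample, and the two converses.

Section~\ref{sec: spaces} sets up the two categories and the two functors. Section~\ref{sec: duality} proves the duality. Section~\ref{sec: necessity}, on which the proof does not depend, contains the counterexample and shows that the hypotheses are necessary.

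\section{\texorpdfstring{$\LA$-algebras and $\LA$-spaces}{L-algebras and L-spaces}}
\label{sec: spaces}

We recall the definitions of~\cite{AP}. Fix an algebra $\LA$ with finitary operations, and give it the discrete topology. All algebras have the signature of $\LA$, and empty algebras are allowed if there are no constants. Compact spaces need not be Hausdorff. For $\A \leq \LA^{X}$ and $x \in X$, we write $\pi_{x}\colon \A \to \LA$ for the projection $f \mapsto f(x)$. The functions of finite range form a subalgebra $\FinRng(X, \LA)$ of $\LA^{X}$. If $X$ is a topological space, so do the continuous functions, and this subalgebra is denoted by $\Cont(X, \LA)$.

\begin{definition}
An \emph{$\LA$-algebra} is a member of $\Alg \assign \ISP(\LA)$. It is \emph{finitely valued} if it embeds into $\FinRng(X, \LA)$ for some set $X$. The morphisms between $\LA$-algebras are the homomorphisms.
\end{definition}

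\begin{definition}
An \emph{$\LA$-space} $\X$ is a topological space $X$ together with an algebra $\Comp \X \leq \Cont(X, \LA)$. It is \emph{compact} if $X$ is compact, and \emph{separated} if the members of $\Comp \X$ separate the points of $X$. A \emph{morphism} $\phi\colon \X \to \Y$ is a continuous map such that $g \circ \phi \in \Comp \X$ for all $g \in \Comp \Y$. It induces the homomorphism $\Comp \phi\colon g \mapsto g \circ \phi$.
\end{definition}

\begin{definition}
The \emph{spectrum} $\Spec \A$ of an $\LA$-algebra $\A$ is the set of homomorphisms $\A \to \LA$, topologized as a subspace of $\LA^{A}$, with
\begin{align*}
\Comp \Spec \A \assign \set{\hat{a}}{a \in \A}, \qquad \text{where } \hat{a}(h) \assign h(a).
\end{align*}
For a homomorphism $k\colon \A \to \B$, the map $\Spec k\colon \Spec \B \to \Spec \A$ is $h \mapsto h \circ k$.
\end{definition}

For an $\LA$-algebra $\A$ and an $\LA$-space $\X$, consider the maps
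\begin{align*}
\eta_{\A}\colon \A &\to \Comp \Spec \A, \quad a \mapsto \hat{a}, & \ev_{\X}\colon \X &\to \Spec \Comp \X, \quad x \mapsto \pi_{x}.
\end{align*}
The following holds for every $\LA$ and amounts to unwinding the definitions.

\begin{fact}\label{fact: formal}
$\Spec \A$ is a separated Hausdorff $\LA$-space, $\eta_{\A}$ is an isomorphism, and $\ev_{\X}$ is a morphism with $\hat{f} \circ \ev_{\X} = f$ for all $f \in \Comp \X$. Moreover, $\Spec$ and $\Comp$ are contravariant functors, and $\eta$ and $\ev$ are natural.
\end{fact}

\begin{proof}
The functions $\hat{a}$ are the coordinate functions of $\Spec \A \subseteq \LA^{A}$. Hence they are continuous, they separate points, and a map into $\Spec \A$ is continuous as soon as its composites with them are. The map $\eta_{\A}$ is a homomorphism since each point of $\Spec \A$ is one. It is surjective by definition, and injective because $\A$ embeds into a power of $\LA$. Finally,
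\begin{align*}
\hat{f} \circ \ev_{\X} = f, \qquad \hat{a} \circ \Spec k = \widehat{k(a)}, \qquad \pi_{x} \circ \Comp \phi = \pi_{\phi(x)}.
\end{align*}
The first two equations show that $\ev_{\X}$ and $\Spec k$ are morphisms, and the last two express the naturality of $\eta$ and $\ev$. Precomposition is clearly functorial.
\end{proof}

\section{\texorpdfstring{Duality for finitely valued $\LA$-algebras}{Duality for finitely valued L-algebras}}
\label{sec: duality}

\subsection{Homomorphisms are locally projections}

We begin by explaining the terms in \eqref{H1}--\eqref{H3}. The algebra $\LA$ is \emph{nontrivial} if it has at least two elements. It has no empty subalgebra exactly when its signature contains a constant. It has \emph{only trivial partial endomorphisms} if, for each $\C \leq \LA$, the inclusion is the only homomorphism $\C \to \LA$.

\begin{definition}
Let $\K$ be a \emph{prevariety}, that is, a class closed under isomorphic copies, subalgebras and products. The congruences $\theta$ on $\A \in \K$ with $\A / \theta \in \K$ form a complete lattice $\Con_{\K} \A$, whose meets are intersections and whose least element is the equality relation $\Delta$. The algebra $\A$ is \emph{$\K$-relatively congruence distributive} if this lattice is distributive. It is \emph{$\K$-relatively finitely subdirectly irreducible} if, for $\alpha, \beta \in \Con_{\K} \A$,
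\begin{align*}
\alpha \cap \beta = \Delta \implies \alpha = \Delta \text{ or } \beta = \Delta.
\end{align*}
We drop the words ``$\K$-relatively'' when $\K$ is the class of all algebras.
\end{definition}

\begin{lemma}[Local projection lemma]\label{lem: local}
Assume \eqref{H1}--\eqref{H3}. Let $\A \leq \FinRng(X, \LA)$ and let $h\colon \A \to \LA$ be a homomorphism. Then for each finite $F \subseteq A$ there is $x \in X$ such that $h(f) = f(x)$ for all $f \in F$.
\end{lemma}

\begin{proof}
The set $X$ is non-empty. Otherwise $\A$, which contains a constant, is a singleton, and the constant map from $\LA$ onto $h[\A]$ is an endomorphism of $\LA$ other than the identity.

Let $\B \leq \A$ be generated by $F$. A projection $\pi_{x}|_{\B}$ is determined by its values on $F$, and the members of $F$ have finite range. So there are only finitely many such projections, say $p_{1}, \dots, p_{n}$ with $n \geq 1$. Their kernels $\theta_{1}, \dots, \theta_{n}$ intersect in $\Delta$. These kernels and $\theta \assign \ker (h|_{\B})$ lie in $\Con_{\K} \B$, so \eqref{H2} gives
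\begin{align*}
\theta = \theta \vee (\theta_{1} \cap \dots \cap \theta_{n}) = (\theta \vee \theta_{1}) \cap \dots \cap (\theta \vee \theta_{n}).
\end{align*}
The part of $\Con_{\K} \B$ above $\theta$ is isomorphic to $\Con_{\K} h[\B]$. By \eqref{H3}, therefore, $\theta = \theta \vee \theta_{i}$ for some $i$, that is, $\theta_{i} \subseteq \theta$. Thus $p_{i}(b) \mapsto h(b)$ is a well-defined homomorphism $p_{i}[\B] \to \LA$. By \eqref{H1} it is the inclusion, so $h$ agrees with $p_{i}$ on $\B$.
\end{proof}

\subsection{The CD Duality Theorem}

\begin{theorem}[CD Duality Theorem]\label{thm: cd}
Assume \eqref{H1}--\eqref{H3}. Then $\Spec$ and $\Comp$ form a dual equivalence between finitely valued $\LA$-algebras and compact separated $\LA$-spaces, with unit $\eta$ and counit $\ev$.
\end{theorem}

\begin{proof}
Let $\A \leq \FinRng(X, \LA)$. Lemma~\ref{lem: local} with $F = \{ f \}$ shows that $h(f) \in f[X]$ for all $h \in \Spec \A$ and $f \in \A$. Hence $\Spec \A$ is a subspace of the compact space $\prod_{f \in A} f[X]$. It is closed there, since each of the equations which define a homomorphism involves only finitely many coordinates. So $\Spec \A$ is compact.

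Now let $\X$ be a compact separated $\LA$-space. Continuous functions from a compact space to a discrete one have finite range, so $\Comp \X \leq \FinRng(X, \LA)$ is finitely valued. Given $h \in \Spec \Comp \X$, the closed sets
\begin{align*}
\set{x \in X}{f(x) = h(f)}, \qquad f \in \Comp \X,
\end{align*}
have the finite intersection property by Lemma~\ref{lem: local}. They therefore have a common point $x$, and $h = \pi_{x}$. Thus $\ev_{\X}$ is surjective, and it is injective because $\X$ is separated. As a continuous bijection from a compact space to a Hausdorff space, it is a homeomorphism. Its inverse is a morphism, since $f \circ \ev_{\X}^{-1} = \hat{f}$ for $f \in \Comp \X$.

Together with Fact~\ref{fact: formal}, this shows that the functors restrict to the two categories and that $\eta$ and $\ev$ are natural isomorphisms on them.
\end{proof}

The next fact and example show that \eqref{H3} is often free.

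\begin{fact}\label{fact: automatic}
If $\K = \Alg$, then \eqref{H1} implies \eqref{H3}.
\end{fact}

\begin{proof}
For $\C \leq \LA$, each member of $\Con_{\K} \C$ is the intersection of the kernels of some family of homomorphisms $\C \to \LA$. The only such homomorphism is the inclusion, so $\Con_{\K} \C$ contains only $\Delta$ and the total congruence.
\end{proof}

\begin{example}\label{ex: mv}
Let $\LA$ be a subalgebra of the standard MV-chain $[0,1]$ or of its reduct to $\{ \oplus, \odot, \vee, \wedge, 0, 1 \}$, and let $\K \assign \HSP(\LA)$. The lattice operations give \eqref{H2}. As in~\cite[Example~5.11]{AP}, for $b < a$ there is a unary term $t$ with $t(b) = 0$ and $t(a) = 1$. Indeed, $x \oplus x$ doubles the distance between $a$ and $b$ if $a \leq \frac{1}{2}$, and $x \odot x$ does so if $b \geq \frac{1}{2}$. After finitely many steps we have $b < \frac{1}{2} < a$, and a high $\odot$-power of $x \oplus x$ completes the task.

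A partial endomorphism commutes with these terms and fixes $0$ and $1$, so it moves no element. This gives \eqref{H1}. On a subalgebra of $\LA$, any congruence other than $\Delta$ identifies $0$ with $1$ and so is total. This gives \eqref{H3}. Theorem~\ref{thm: cd} thus applies to finitely valued MV-algebras, to finitely valued positive MV-algebras, and to bounded distributive lattices.
\end{example}

\section{Necessity of the hypotheses}
\label{sec: necessity}

Let us say that \emph{the duality holds for $\LA$} if $\Spec$ and $\Comp$ form a dual equivalence between finitely valued $\LA$-algebras and compact separated $\LA$-spaces. We write $\Pt$ for the one-point $\LA$-space with $\Comp \Pt = \LA$.

\begin{fact}\label{fact: full}
If the duality holds for $\LA$ and $\X$ is a compact separated $\LA$-space, then each homomorphism $h\colon \Comp \X \to \LA$ is a projection.
\end{fact}

\begin{proof}
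The functor $\Comp$ is full, so $h = \Comp \phi$ for some $\phi\colon \Pt \to \X$. Then $h = \pi_{x}$, where $x$ is the value of $\phi$.
\end{proof}

\subsection{Finite subdirect irreducibility}

\begin{example}[\eqref{H1} and \eqref{H2} do not suffice]\label{ex: counterexample}
Let $\LA$ be a Boolean algebra with more than two elements, expanded by a constant for each element. Its only subalgebra is $\LA$ and its only endomorphism is the identity, so \eqref{H1} holds. Since $\LA$ has a lattice reduct, $\K \assign \HSP(\LA)$ is congruence distributive, so \eqref{H2} holds.

Let $\X$ be the two-point discrete space with $\Comp \X \assign \LA^{2}$. It is compact and separated. For $e \in \LA$, put
\begin{align*}
h_{e}(a, b) \assign (a \wedge e) \vee (b \wedge \neg e).
\end{align*}
This is a Boolean homomorphism $\LA^{2} \to \LA$, in view of the decomposition of $\LA$ as $[0, e] \times [0, \neg e]$. It preserves the constants, because $h_{e}(c, c) = c$. As $h_{e}(1, 0) = e$, the space $\Spec \Comp \X$ has more than two points, so it is not isomorphic to $\X$.
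\end{example}

\begin{remark}
No other choice of functors repairs this example. There $\LA$ is the initial algebra, $\Pt$ is the terminal space, and $\X$ is the coproduct of two copies of $\Pt$. Any dual equivalence would thus match the homomorphisms $\LA^{2} \to \LA$ with the two morphisms $\Pt \to \X$.

The gap in~\cite{AP} lies in the proof of Lemma~5.13. That proof applies to $\Con_{\K}$ the bound of two congruences from Fact~5.9, which was established only for $\Con_{\Alg}$. The NU Duality Theorem of~\cite{AP} is deduced from the CD Duality Theorem and needs the same correction, since the algebra in Example~\ref{ex: counterexample} has a majority term.
\end{remark}

\begin{theorem}[Scope of the CD Duality Theorem]\label{thm: scope}
Assume \eqref{H1} and \eqref{H2}. The following are equivalent:
\begin{enumerate}[(i)]
\item The duality holds for $\LA$.
\item Each subalgebra of $\LA$ is finitely subdirectly irreducible.
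\item Condition \eqref{H3} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (iii) is immediate, and (iii) $\Rightarrow$ (i) is Theorem~\ref{thm: cd}.

(i) $\Rightarrow$ (ii): suppose that some $\C \leq \LA$ has congruences $\alpha, \beta \neq \Delta$ with $\alpha \cap \beta = \Delta$. Consider the subalgebra
\begin{align*}
\A \assign \set{\pair{a}{b}}{a \mathrel{\alpha} c \mathrel{\beta} b \text{ for some } c \in \C} \leq \LA^{2}.
\end{align*}
It contains $\alpha$, so it makes the two-point discrete space into a compact separated $\LA$-space. The element $c$ is unique, because $\alpha \cap \beta = \Delta$, and so $h\colon \pair{a}{b} \mapsto c$ is a homomorphism $\A \to \LA$. For $\pair{a}{c} \in \alpha \setminus \Delta$ we have $h(a, c) = c \neq a$, and for $\pair{c}{b} \in \beta \setminus \Delta$ we have $h(c, b) = c \neq b$. Thus $h$ is neither projection, contradicting Fact~\ref{fact: full}.
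\end{proof}

\subsection{Relative congruence distributivity}

Finally, we show that nothing is lost by taking $\K = \Alg$ in the original statement. The last part of the proof runs the representation of relative congruences~\cite[Thm.~5.19]{AP} in the opposite direction, deriving distributivity instead of assuming it.

\begin{theorem}[Characterization of the duality]\label{thm: characterization}
The duality holds for an algebra $\LA$ if and only if \eqref{H1} and \eqref{H2} hold with $\K = \Alg$.
\end{theorem}

\begin{proof}
The conditions are sufficient by Fact~\ref{fact: automatic} and Theorem~\ref{thm: cd}. Conversely, suppose that the duality holds. By Fact~\ref{fact: full} for the empty space, no subalgebra of $\LA^{\varnothing}$ has a homomorphism into $\LA$. So there is no empty algebra, and $\LA$ is not a singleton. By Fact~\ref{fact: full} for one-point spaces, each partial endomorphism of $\LA$ is an inclusion. This proves \eqref{H1}.

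Let $\A$ be finitely valued, so that $\Spec \A$ is compact. To each $\theta \in \Con_{\K} \A$ assign the closed set
\begin{align*}
Z(\theta) \assign \set{h \in \Spec \A}{\theta \subseteq \ker h}.
\end{align*}
Since $\A / \theta \in \ISP(\LA)$, we have $\theta = \bigcap_{h \in Z(\theta)} \ker h$, so $Z$ is injective. Since each $\ker h$ lies in $\Con_{\K} \A$, we have $Z(\theta \vee \psi) = Z(\theta) \cap Z(\psi)$. To prove \eqref{H2}, it therefore suffices to show that $Z(\theta \cap \psi)$ equals $Y \assign Z(\theta) \cup Z(\psi)$, for then $\Con_{\K} \A$ is anti-isomorphic to a lattice of sets.

Clearly $Y \subseteq Z(\theta \cap \psi)$. The functions $\hat{a}|_{Y}$ for $a \in \A$ make $Y$ into a compact separated $\LA$-space, and the kernel of $a \mapsto \hat{a}|_{Y}$ is $\theta \cap \psi$. Hence each $h \in Z(\theta \cap \psi)$ induces a homomorphism $\hat{a}|_{Y} \mapsto h(a)$. By Fact~\ref{fact: full} this is the projection at some $y \in Y$. Thus $h(a) = y(a)$ for all $a \in \A$, and $h = y \in Y$.
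\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} M.~Abbadini and A.~P\v{r}enosil, \emph{Duality for finitely valued algebras}, arXiv:2505.11490, May 2025.

\bibitem{Campercholi} M.~Campercholi, \emph{Global representations of algebras with a near-unanimity term}, arXiv:2609.01445, 2026.

\bibitem{CDM} R.~Cignoli, E.~J. Dubuc, and D.~Mundici, \emph{Extending Stone duality to multisets and locally finite MV-algebras}, J. Pure Appl. Algebra \textbf{189} (2004), 37--59.

\bibitem{CM} R.~Cignoli and V.~Marra, \emph{Stone duality for real-valued multisets}, Forum Math. \textbf{24} (2012), 1317--1331.

\bibitem{CD} D.~M. Clark and B.~A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge University Press, 1998.

\bibitem{DW} B.~A. Davey and H.~Werner, \emph{Dualities and equivalences for varieties of algebras}, in: Contributions to Lattice Theory (Szeged, 1980), North-Holland, 1983, 101--275.

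\bibitem{Hu} T.-K. Hu, \emph{Stone duality for primal algebra theory}, Math. Z. \textbf{110} (1969), 180--198.

\bibitem{Jonsson} B.~J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{KW} K.~Keimel and H.~Werner, \emph{Stone duality for varieties generated by quasi-primal algebras}, Mem. Amer. Math. Soc. \textbf{148} (1974), 59--85.

\bibitem{PT} H.-E. Porst and W.~Tholen, \emph{Concrete dualities}, in: Category Theory at Work (Bremen, 1990), Heldermann, 1991, 111--136.

\bibitem{Stone} M.~H. Stone, \emph{The theory of representations for Boolean algebras}, Trans. Amer. Math. Soc. \textbf{40} (1936), 37--111.

\end{thebibliography}

\end{document}
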